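# The finish time of diffusion limited aggregation on layered graphs: limit laws and a log log correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cooper and Frieze determined the finish time of diffusion limited aggregation (DLA) on three families of layered graphs, up to a factor tending to infinity. For $k$ layers of size $N$, their theorem requires $k=o(\sqrt{\log N})$. We find the asymptotic finish time whenever $k,N\to\infty$, its limit law when $k=o(\log N)$, and a three-term expansion when $k\ge\log^4N$. We also locate the threshold for their unique-path property. For growing layers and Cayley trees we prove a Gumbel law for every branching factor. As consequences we obtain the predicted third term of the Barak–Erdős longest-path constant and prove a conjecture of Janson and Thacker.

## 1. Introduction

Consider a graph with layers $S_0,\dots,S_{k+1}$, where $S_0$ is a single source and $S_{k+1}$ is a single sink. Initially only the sink is occupied. Particles leave the source one at a time, and each step goes to a uniformly random neighbour in the next layer. A particle that tries to step onto an occupied vertex halts, occupies its current vertex, and becomes a *child* of the vertex that blocked it. The *finish time* $t_f$ is the number of particles released until the source is occupied.

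Cooper and Frieze [1] study three graphs.

* **Equal layers:** $|S_i|=N$ for $1\le i\le k$, and consecutive layers are completely joined.
* **Growing layers:** the same, with $|S_i|=d^i$.
* **Cayley tree:** the $d$-ary tree of height $k$, with its leaves joined to the sink.

Call the connecting path *bare* if, after the sink is deleted from the final cluster, the tree containing the source is just the path from the source to $S_k$.

### Previous results

For equal layers put $n=kN$ and
$$T=\big((k+1)!\,N^k\big)^{1/(k+1)}.$$
Theorem 1 of [1] states that if $2\le k\le\sqrt{\log n}/\log\log n$ and $\omega\to\infty$, then with high probability (w.h.p.) $T/\omega\le t_f\le\omega T$ and the connecting path is bare. For growing layers and trees, [1] gives $t_f$ within a factor $\omega$ of $\sqrt k\,d^{k+3/2-\sqrt{2k+2}}$, under restrictions on $d$ and $k$. For growing layers these restrictions include $d\to\infty$.

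More is known for the binary tree. There the process is equivalent to the border aggregation model of Thacker and Volkov [2], whose aggregation time on the tree of depth $k+2$ is $\xi_{k+2}=t_f+1$ (see Section 6). Using [3], Janson and Thacker [4] proved that $\xi_h=m_h(1+O_p(h^{-1/2}))$ and $\mathbb E\xi_h\sim m_h$, where
$$\log_2m_h=h-\sqrt{2h}+\tfrac12\log_2h-\frac1{\log2}+\frac{\log_2h}{4\sqrt{2h}}.$$
They conjectured that $\mathbb E\xi_h=m_h(1+O(h^{-1/2}))$ (Conjecture 1.3 in the arXiv version).

We will also compare DLA with the Barak–Erdős graph on $\{1,\dots,t\}$, in which each edge $i\to j$ with $i<j$ is present independently with probability $p$. Newman [5] proved that the length of its longest path, divided by $t$, converges almost surely to a constant $\mathcal C(p)$. Mallein and Ramassamy [6] proved that
$$\mathcal C(p)=ep\Big(1-\frac{\pi^2+o(1)}{2\log^2(1/p)}\Big)\qquad(p\to0).$$
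They predicted the next term from the conjectured $\log\log$ correction for branching random walks with selection [7]. I know of no previous proof of that term.

### New results

Put $\Lambda=\log N+3\log\log N$.

**Theorem 1 (equal layers).**

(a) *If $N\to\infty$ and $1\le k=o(\log N)$, then $(t_f/T)^{k+1}$ converges in law to a standard exponential variable, and*
$$\mathbb P(\text{the connecting path is bare})=\exp\Big(-\frac{kT}{2N}\Big)+o(1).$$

(b) *If $k,N\to\infty$ in any manner, then $t_f/T\to1$ in probability.*

(c) *There are absolute constants $C,N_0$ such that, for all $N\ge N_0$ and all $k\ge1$,*
$$\mathbb E\left|\frac{e\,t_f}{kN}-1-\frac{\pi^2}{2\Lambda^2}\right|\le C\left(\frac1{\log^3N}+\frac{\log N}{k}\right).$$

When $k\to\infty$ we have $kT/N\sim k^2N^{-1/(k+1)}/e$. So (a) places the threshold for bareness at $k\sim\log N/(2\log\log N)$. For $k\ge\log^4N$, part (c) gives
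$$t_f=\frac ne\left(1+\frac{\pi^2}{2\log^2N}-\frac{3\pi^2\log\log N}{\log^3N}+O_p\Big(\frac1{\log^3N}\Big)\right).$$

**Theorem 2 (growing layers and trees).** *Let $k\to\infty$, let $d=d(k)\ge2$ be arbitrary, and put*
$$\tau=\max_{1\le j\le k+1}\ (j!)^{1/j}\,d^{\,k+\frac32-\frac j2-\frac{k+1}j}.$$
*In each of the two models there is a deterministic $\tau^*=\tau(1+O(k^{-1/2}))$, defined in Section 6, such that for every real $x$,*
$$\mathbb P\Big(t_f>\tau^*\big(1+x/\sqrt{2k}\big)\Big)\to\exp(-e^x).$$
*For trees, moreover, $\mathbb Et_f=\tau^*\big(1-(\gamma_E+o(1))/\sqrt{2k}\big)$, where $\gamma_E$ is Euler's constant.*

**Corollary 3.** (i) *As $p\to0$,*
$$\mathcal C(p)=ep\left(1-\frac{\pi^2}{2\big(\log\frac1p+3\log\log\frac1p\big)^2}+O\Big(\frac1{\log^3(1/p)}\Big)\right).$$
(ii) *The conjecture of Janson and Thacker holds: $\mathbb E\xi_h=m_h(1+O(h^{-1/2}))$.*

Several ideas come from earlier work. The geometric system of Section 2 is the infinite-bin model of Foss and Konstantopoulos [8], with the order used in [6]. The counting argument in Proposition 6 adapts an idea of Pemantle [9] and Bérard and Gouéré [10]. The strip of width $\log N+3\log\log N$ and its sine martingale follow work on branching Brownian motion [11, 12]. The bottleneck level of Section 6 appears in [1], and the tree recursion is a form of the one in [4]. All estimates that we need are proved below.

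Throughout, $c$ and $C$ denote positive absolute constants that may change from line to line.

## 2. Two couplings

Put $K=k+1$. Layer $S_i$ has *height* $K-i$, so the process finishes when height $K$ is reached. Let $n_j$ be the size of the layer at height $j$, and let $X_j$ be its number of occupied vertices.

Release particles at the times of a rate-one Poisson process, and let $\Theta$ be the resulting finish time. Given $t_f$, the variable $\Theta$ is a sum of $t_f$ independent standard exponentials. Hence
$$\mathbb E\Theta=\mathbb Et_f,\qquad \mathbb E\big[(\Theta-t_f)^2\mid t_f\big]=t_f.\tag{1}$$

### The free process

In the *free process*, roots appear at height 1 at rate 1. Each particle at height $j$ independently has children at height $j+1$ at rate $1/n_j$. Its occupation numbers $\hat X_j$ satisfy
$$\mathbb E\hat X_j(t)=\mu_j(t):=\frac{t^j}{j!\,n_1\cdots n_{j-1}}.$$

In the two multipartite models, a walk chooses its vertices independently in different layers. So DLA is the following thinning of the free process. A root, or a child of a retained particle, born at height $j$ is accepted with probability $\prod_{i\ge j}(1-X_i/n_i)$. Call the retained particles *real*. We make the decisions using independent uniform marks. Then, conditionally on the whole free process, a specified birth at height $j$ and time $t$ is rejected with probability at most
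$$\sum_{i\ge j}\hat X_i(t-)/n_i.\tag{2}$$

From here through Section 5 we consider equal layers. We set $n_j=N$ for all $j\ge1$, which does not affect the time needed to reach height $K$. **We also measure time in units of $N$.** Thus roots appear at rate $N$, free particles reproduce at rate 1, and the finish time is $\sigma=\Theta/N$.

### The geometric system

In the *geometric system*, particles have nonnegative integer heights. The $i$-th highest particle, with ties broken arbitrarily, has children one level above itself at rate $(1-1/N)^{i-1}$.

Let $Y_h$ be the number of particles at height at least $h$. Equivalently, at each ring of a rate-$N$ clock at most one particle is added, and the probability of adding one above height $h$ is $1-(1-1/N)^{Y_h}$. In DLA the corresponding probability is 1 for $h=0$. For $h\ge1$ it is
$$1-\prod_{j\ge h}(1-X_j/N)\ \ge\ 1-(1-1/N)^{Y_h}.$$
These probabilities are ordered whenever the counts $Y_h$ are. Using one uniform variable per ring to choose the new heights therefore proves the following.

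**Lemma 4.** *A geometric system started with any number of particles at height 0 can be coupled with DLA so that its counts $Y_h$, $h\ge1$, never exceed those of DLA. Two geometric systems with ordered counts can be coupled so that the order persists. In particular, deleting or lowering particles at stopping times can only slow a geometric system down.*

Let $\theta$ be the time at which the geometric system started from one particle at height 0 reaches height $K$. The highest particle reproduces at rate 1, so $\mathbb E\theta\le K$.

Let $\sigma^{BE}$ be the corresponding time when there are initially infinitely many particles at height 0. This system describes the Barak–Erdős graph with $p=1/N$: vertices arrive at rate $N$, and the height of a vertex is the number of vertices on a longest path ending there. By Lemma 4 we may assume
$$\sigma\le\sigma^{BE}\le\theta.\tag{3}$$

## 3. A branching random walk in a strip

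Let $L$ be large, and put
$$b=\pi/L,\qquad a=b\cot b,\qquad v=v_L=e^a\,\frac{\sin b}b .$$
Then $a=1+O(L^{-2})$ and
$$v_L=e\Big(1-\frac{\pi^2}{2L^2}\Big)+O(L^{-4}).\tag{4}$$

In the *strip process*, active particles have positions in $(0,L-2]$ and move down at speed $v$. An active particle at $x$ has children at $x+1$ at rate 1. A particle reaching 0 is killed. A child born above $L-2$ is *frozen*: it neither moves nor reproduces. We write $\mathbb E_x$ for the process started from one particle at $x$, and $x_u$ for the position of $u$.

Put $\mathcal Ag(x)=g(x+1)-vg'(x)$. If $g\in C^1[0,L-1]$ and $g(0)=0$, then
$$\sum_{u\text{ active or frozen at }t}g(x_u)-\int_0^t\sum_{u\text{ active at }s}\mathcal Ag(x_u)\,ds\tag{5}$$
is a martingale. Integrability follows from domination by a Yule process.

Since $e^{a+ib}=v(a+ib)$, the function
$$f(x)=Le^{a(x-L)}\sin(bx)\asymp e^{x-L}\min(x,L-x)$$
satisfies $\mathcal Af=0$. Call $f(x_u)$ the *weight* of $u$. Let $Z_t$ and $W_t$ be the total weights of the active and the frozen particles, respectively. Then $Z_t+W_t$ is a martingale, and every frozen particle has weight of order 1.

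Define
$$x_0=L-3,\qquad\psi(x)=e^{3(x-L)/2},\qquad M_t(x)=\mathbb E_x\sum_{u\text{ active at }t}e^{2x_u/3}.$$

**Lemma 5.** *For $0<x\le L-2$ the following hold.*

1. *$\mathbb E_xZ_t\le Cf(x)e^{-ct/L^3}$ and $\mathbb E_{x_0}Z_t\ge ce^{-Ct/L^3}$. In particular, $\mathbb E_xW_\infty=f(x)$.*
2. *$\mathbb E_{x_0}\int_0^\infty\sum_{u\text{ active}}\psi(x_u)\,dt\le C$ and $\mathbb E_{x_0}W_\infty^2\le C$.*
3. *$\int_0^\infty M_t(x)^2\,dt\le Ce^{2L}L^{-3}\psi(x)$.*

**Proof.** *Part 1.* For $\beta\asymp1/L$ define $\alpha$ by $e^\alpha=v\beta/\sin\beta$, so that $\alpha=1+O(L^{-2})$. The function $g(x)=Le^{\alpha(x-L)}\sin\beta x$ satisfies $\mathcal Ag=\gamma(\beta)g$, where
$$\gamma(\beta)=v(\beta\cot\beta-\alpha).$$
We have $\gamma(b)=0$ and $\gamma'(\beta)=-v\beta(1+O(\beta^2))$. Hence $-\gamma(\beta)\asymp L^{-3}$ for both $\beta=\pi/(L-1)$ and $\beta=\pi/(L-2)$.

For the first value, $g\asymp f$ on $[0,L-2]$ and $g\ge0$ on $[L-2,L-1]$. So $e^{-\gamma t}\sum_{\rm active}g(x_u)$ is a supermartingale, which gives the upper bound.

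For the second value, $g\le0$ on $[L-2,L-1]$, so this process is a submartingale. Also $g\le Cf$ on $[0,L-2]$ and $g(x_0)\ge c$. This gives the lower bound.

*Part 2.* Take $g(x)=e^{-3L/2}(e^{3x/2}-e^x)$. Then $0\le g\le Cf$ on $[0,L-1]$. Since $e^{3/2}-\frac32e>0.4$ and $v\to e$, we have $\mathcal Ag\ge\psi/3$. The first claim now follows from (5).

The martingale $Z+W$ jumps by $f(x_u+1)$ at rate 1 for each active $u$, and $f(x+1)^2\le C\psi(x)$. Its expected quadratic variation is therefore bounded, which gives the second claim.

*Part 3.* Let $B_t=x+\Pi_t-vt$, where $\Pi$ is a Poisson process of rate $v$. Let $\rho$ be the exit time of $B$ from $(0,L-2]$.

Ancestral lines with $j$ births in $[0,t]$ have Lebesgue intensity on the simplex of birth times. The jump times of $\Pi$ have density $v^je^{-vt}$ on that simplex. The ratio of the two is $v^{x-B_t}e^{vt(1-\log v)}$. Since $\log v=1+O(L^{-2})$,
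$$M_t(x)\le Ce^x\,\mathbb E\big[e^{-B_t/3};\rho>t\big]\qquad(t\le L^2).\tag{6}$$

Optional stopping for $B_t$ and $B_t^2-vt$ gives $\mathbb E\rho\le x(L-x)$, because $B_\rho\in[0,L-1]$. In the same way, the time-reversed walk started at $y$ has mean exit time at most $(y+1)L$.

Split $[0,t]$ into thirds. The event $\{\rho>t,\ B_t=y\}$ requires three things:

* the walk survives the first third;
* the reversed walk from $y$ survives the last third;
* the Poisson count in the middle third takes a value prescribed by the other two thirds.

The thirds are independent, and the last requirement has conditional probability at most $Ct^{-1/2}$. By Markov's inequality,
$$\mathbb P(\rho>t,\ B_t=y)\le Cx(L-x)(y+1)L\,t^{-5/2}.$$
The possible values of $y$ lie in a translate of $\mathbb Z$. Summing in (6) gives
$$M_t(x)\le Ce^xx(L-x)L\,t^{-5/2}\qquad(t\le L^2).\tag{7}$$

We now bound the integral over three ranges.

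*Range $t\ge L^2$.* By (7), $M_{L^2}\le Ce^LL^{-3}f$. The Markov property and part 1 give $M_t(x)\le Ce^LL^{-3}f(x)e^{-ct/L^3}$. This range contributes at most $Ce^{2x}(L-x)^2L^{-3}$.

*Range $L^{7/4}\le t\le L^2$.* By (7), the contribution is at most $Ce^{2x}(L-x)^2L^4\cdot L^{-7}$.

*Range $t\le L^{7/4}$.* If $x\le L/2$, use $M_t(x)\le Ce^x$. If $x>L/2$, then (6) and the Poisson lower-tail bound give
$$M_t(x)\le Ce^x\big(e^{-L/12}+\mathbb P(B_t\le L/4)\big)\le Ce^xe^{-cL^{1/4}}.$$
In both cases the contribution is at most $Ce^{2x}(L-x)^5L^{-3}$.

Finally, $e^{2x}(L-x)^5\le Ce^{2L}\psi(x)$. ∎

## 4. Proof of Theorem 1(c) and Corollary 3(i)

In this section $N$ is large. Note that $e^\Lambda\asymp N\Lambda^3$.

### The lower bound on the finish time

**Proposition 6.** $\ \mathbb E(K-v_\Lambda\sigma)_+\le C(\Lambda+K/\Lambda^3)$.

**Proof.** Take $L=\Lambda$. For a real particle $u$, run the strip process on its free descendants, placing $u$ at position 1 at its birth. Call $u$ *good* if some descendant is frozen. By Lemma 5(1), this has probability at most $Cf(1)\le Ce^{-L}$, independently of the history up to and including the birth of $u$. The number $\Gamma$ of good particles among the first $t_f$ real particles therefore satisfies
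$$\mathbb E\Gamma\le Ce^{-L}\,\mathbb Et_f\le Ce^{-L}NK\le CK/\Lambda^3.$$

Let $u_1,\dots,u_K$ be the connecting path, with birth times $s_1<\dots<s_K=\sigma$. Put $y_j=j-1-vs_j$. Then $y_1\le0$ and $y_{j+1}\le y_j+1$.

For each integer $z\in[0,y_K-L]$, let $j$ be the last index with $y_j\le z$. Then $j<K$ and $y_j>z-1$, so different values of $z$ give different indices.

In the strip process of $u_j$, the particle $u_{i-1}$ has position $y_i-y_j>0$ when it gives birth to $u_i$, for every $i>j$. So this line of descent is not killed. The particle $u_K$ would be born at position $y_K-y_j+1>L$, so some particle on the line is frozen. Hence $u_j$ is good.

It follows that $\Gamma\ge y_K-L$, that is, $K-v\sigma\le L+1+\Gamma$. ∎

### The upper bound on the finish time

Let $H(t)$ be the maximum height in the geometric system started from one particle at height 0. Its *lag* is $D(t)=v_\Lambda t-H(t)$.

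**Lemma 7.** *There is an absolute constant $C_1$ with the following property. For $1\le r\le\log\Lambda$, with probability at least $1-C_1e^{-r}$ there is a time $t\in[r\Lambda^3,C_1r\Lambda^3]$ such that*
$$D(t)\le C_1r^2\qquad\text{and}\qquad D(s)\le2\Lambda\ \text{ for all }s\le t.$$

**Proof.** Put $t_1=r\Lambda^3$ and $t_2=C_0r\Lambda^3$. By Lemma 5(1), we can choose absolute constants $C_0,C_2$ such that, for all $L\in[\Lambda/2,\Lambda]$,
$$\mathbb E_{x_0}(W_{t_2}-W_{t_1})=\mathbb E_{x_0}Z_{t_1}-\mathbb E_{x_0}Z_{t_2}\ge\delta:=e^{-C_2r}.$$
Set
$$R=\lceil e^r/\delta^2\rceil,\qquad L=\Lambda-(3C_2+2)r.$$
For large $N$ we have $L\ge\Lambda/2$ and $R\le N$.

*Producing $R$ particles.* With $i\le N$ particles, the geometric system has total birth rate at least $i/2$. The time needed to reach $R$ particles is thus dominated by the maximum of $R$ independent exponentials of rate $1/2$. It exceeds $t_0=2(\log R+r)=O(r)$ with probability at most $e^{-r}$.

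At time $t_0$, keep $R$ particles, lower them to height 0 and restart the clock. Give a particle of height $h$ at time $t$ the position $x_0+h-v_Lt$. Delete particles when they reach position 0, and immediately after they are born above $L-2$. By Lemma 4 it suffices to treat this modified system.

The modified system is a thinning of the strip process started from $R$ particles at $x_0$. A birth from a retained particle $u$ is rejected with probability at most
$$N^{-1}\,\#\{u'\ne u\text{ active}:x_{u'}\ge x_u\}.$$
Call rejected children and their descendants *ghosts*.

*The frozen weight.* The weight frozen during $(t_1,t_2]$, ghosts included, is a sum of $R$ independent variables. Each has mean at least $\delta$ and, by Lemma 5(2), second moment at most $C$. By Chebyshev's inequality, the sum exceeds $R\delta/2$ except with probability $C/(R\delta^2)\le Ce^{-r}$.

*The ghost weight.* A rejected child at position $y$ contributes expected frozen weight $f(y)$. For $x'\ge x$,
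$$f(x+1)\le C(1+x)e^{x-L}\le Ce^{-L}e^{2(x+x')/3}.$$
The expected weight of frozen ghosts is therefore at most $Ce^{-L}I/N$, where
$$I=\mathbb E\int_0^\infty\sum_{u\ne u'\text{ active}}e^{2(x_u+x_{u'})/3}\,dt.$$
View each birth as splitting a particle at $x$ into particles at $x$ and $x+1$. Two distinct particles either come from different initial particles or separate at a unique split. With $M_t=0$ above $L-2$, this gives
$$I=R(R-1)\int_0^\infty M_t(x_0)^2dt+2R\,\mathbb E_{x_0}\!\int_0^\infty\sum_{u\text{ active at }s}\ \int_0^\infty M_t(x_u)M_t(x_u+1)\,dt\,ds.$$
By Cauchy–Schwarz and parts 3 and 2 of Lemma 5, $I\le CR^2e^{2L}L^{-3}$. So the expected weight of frozen ghosts is at most $CR^2e^{L-\Lambda}$. By Markov's inequality, this weight is less than $R\delta/2$ except with probability
$$CRe^{L-\Lambda}/\delta\le Ce^{-r}.$$

*Conclusion.* Outside these exceptional events, a retained particle is frozen at some time $t\in(t_1,t_2]$. Its height exceeds $v_Lt$. At each earlier time $s$, its ancestral line has height at least $v_Ls-L$. By (4),
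$$v_\Lambda t_0+|v_\Lambda-v_L|\,t_2\le Cr^2.$$
On the original clock, the lag is thus at most $Cr^2$ at time $t_0+t$, and at most $L+Cr^2\le2\Lambda$ before that time. ∎

**Proposition 8.** $\ \mathbb E(v_\Lambda\theta-K)_+\le C(\Lambda+K/\Lambda^3)$.

**Proof.** Let $\kappa$ be the first time $t$ at which either

* $D(t)\ge3\Lambda$, or
* $t\ge\Lambda^3$ and $D(t)\le C_1(t/\Lambda^3)^2$.

This is a bounded stopping time. Since $D$ has no upward jumps, $D\le3\Lambda$ on $[0,\kappa]$.

On the event of Lemma 7 we have $\Lambda^3\le\kappa\le C_1r\Lambda^3$ and $D(\kappa)\le C_1^3r^2$. Taking $r$ to be a large constant shows that $\mathbb P(\kappa\ge\Lambda^3)\ge1/2$. Using all integers $r\le\log\Lambda$ gives
$$\mathbb ED(\kappa)_+\le C\sum_{r\ge0}(r+1)^2e^{-r}+3\Lambda\,C_1e^{-\lfloor\log\Lambda\rfloor}\le C.$$

At time $\kappa$, delete everything except one highest particle, and repeat. This produces independent, identically distributed cycles, with lengths $\kappa_i$ and final lags $D_i$. Suppose that the restarted system reaches height $K$ at time $\theta'$, during cycle $\nu$. By Lemma 4 we may assume $\theta\le\theta'$. Also $\mathbb E\theta'\le K$, because the highest particle always reproduces at rate 1.

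By Wald's identity,
$$\tfrac12\Lambda^3\,\mathbb E\nu\le\mathbb E\sum_{i\le\nu}\min(\kappa_i,\Lambda^3)\le\mathbb E\theta'+\Lambda^3.$$
Thus $\mathbb E\nu\le2+2K/\Lambda^3$. Finally,
$$v_\Lambda\theta'-K\le3\Lambda+\sum_{i\le\nu}(D_i)_+,$$
and a second use of Wald's identity completes the proof. ∎

By (3) and Propositions 6 and 8,
$$\mathbb E|v_\Lambda\sigma-K|+\mathbb E|v_\Lambda\sigma^{BE}-K|\le C(\Lambda+K/\Lambda^3).\tag{8}$$
By (1), $\mathbb E|t_f/N-\sigma|\le\sqrt{K/N}$. Together with (4), this proves Theorem 1(c).

For fixed $N$ we have $\sigma^{BE}/K\to1/(N\mathcal C(1/N))$ almost surely as $K\to\infty$. Fatou's lemma and (8) give $N\mathcal C(1/N)=v_\Lambda+O(\Lambda^{-3})$. Since $\mathcal C$ is monotone, Corollary 3(i) follows for all small $p$. ∎

## 5. Proof of Theorem 1(a) and (b)

Put $s_0=T/N=(K!/N)^{1/K}$. The expected number of free particles of height $K$ born by time $s$ is
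$$\mu(s)=Ns^K/K!=(s/s_0)^K.$$
More generally, fix a forest with $i$ roots and $j$ vertices, and an order of births compatible with ancestry. The expected number of copies born by time $s$ in that order is $N^is^j/j!$.

### The limit law in (a)

Fix $x>0$ and put $s=x^{1/K}s_0$. Since $K=o(\log N)$,
$$\varepsilon:=4s/K\le4(x/N)^{1/K}\to0.$$
Classify pairs of height-$K$ particles with a common root by the height $K-r$ of their last common ancestor. The expected number of such ordered pairs born by time $s$ is
$$\sum_{r=1}^{K-1}\binom{2r}r\frac{Ns^{K+r}}{(K+r)!}\le\mu(s)\sum_{r\ge1}\varepsilon^r.$$
The number of roots whose families reach height $K$ by time $s$ is therefore Poisson with mean $Q(s)=(1-O(\varepsilon))\mu(s)$. So the free hitting time $\hat\sigma$ of height $K$ satisfies $\mathbb P(\hat\sigma>s)\to e^{-x}$.

Next we bound the expected number of non-real particles of height $K$ born by time $s$. By (2), it is at most $1/N$ times the expected number of triples consisting of

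* an ancestral line $u_1,\dots,u_K$ born by time $s$;
* an index $j$;
* a particle $u'$ of height at least $j$ born before $u_j$.

Suppose that $u'$ shares exactly $h$ ancestors with the line and has height $h+r$. Then $h<j\le h+r$, so there are at most $r$ choices of $j$. The $r$ additional births are interleaved with $u_{h+1},\dots,u_{j-1}$, which can be done in at most $4^r$ ways. There is a second root exactly when $h=0$. The expectation is thus at most
$$\mu(s)(1+K/N)\sum_{r\ge1}r\varepsilon^r=o(1).$$

Since $x$ is arbitrary, w.h.p. the first free particle of height $K$ is real, and then $\sigma=\hat\sigma$. So $(\sigma/s_0)^K$ converges in law to a standard exponential. By (1) the same holds for $(t_f/T)^K$, because $T\ge\sqrt N\gg K^2$.

### Bareness in (a)

Put $\lambda=ks_0/2$. Passing to subsequences, assume that $\lambda$ converges in $[0,\infty]$ and that $k$ is constant or tends to infinity. Keep $s=x^{1/K}s_0$, with $x$ fixed and arbitrarily large.

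Suppose first that $\lambda$ is bounded, so that $s_0\to0$. Consider free families that first reach height $K$ at time $t$ and consist of a single path at that time. Their intensity is
$$N\int_{0<s_1<\dots<s_k<t}\ \prod_{j=1}^ke^{-(t-s_j)}\,ds_1\cdots ds_k=\Big(\frac{1-e^{-t}}t\Big)^k\mu'(t).$$
So the first free family to reach height $K$ is a path at that time with probability
$$\int_0^\infty\Big(\frac{1-e^{-t}}t\Big)^ke^{-Q(t)}\,d\mu(t)=e^{-\lambda}+o(1).$$
Here we used that $\mu(\hat\sigma)$ is tight in $(0,\infty)$, and that the first factor is $e^{-\lambda}+o(1)$ when $\mu(t)$ lies in a compact subset of $(0,\infty)$.

If this family is not a path, choose an off-path child of a path particle. By (2), on $\{\hat\sigma\le s\}$ it is rejected with conditional probability at most $\sum_j\hat X_j(s)/N$. This has mean $e^s-1=o(1)$. So w.h.p. the real family is a path exactly when the free family is.

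Now suppose that $\lambda\to\infty$, so that $k\to\infty$. Consider height-$K$ particles born by time $s$ such that, at their birth, no ancestor of height at least $K/2$ has an off-path child. Their expected number is
$$x\,\mathbb E\exp\Big(-\sum_{K/2\le j<K}(s_K-s_j)\Big),$$
where $s_1<\dots<s_K$ are uniform order statistics on $[0,s]$. The sum is $(1+o_p(1))Ks/8\to\infty$, so the expectation tends to 0.

Thus w.h.p. the connecting path has a free off-path child above height $K/2$. By (2), the probability that $\hat\sigma\le s$ and a chosen such child is rejected is at most
$$\sum_{j>K/2}\frac{s^j}{j!}\le\sum_{j>K/2}(2es/K)^j=o(1).$$
This proves (a). ∎

### Part (b)

Passing to subsequences, assume that $K/\log N\to\beta\in[0,\infty]$. If $\beta=0$, use (a). If $\beta=\infty$, then $T\sim kN/e$ and (c) applies. So let $0<\beta<\infty$.

For the lower bound, $\mathbb P(\sigma\le(1-\epsilon)s_0)\le(1-\epsilon)^K\to0$.

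For the upper bound, put $s=(1+\epsilon)s_0$ and $w=K/s$. Since $K/s_0\to e^{1+1/\beta}$, we have $w>e$ when $\epsilon$ is small. Fix $\eta>0$ with $e^{3\eta}<1+\epsilon$ and $2\eta\beta<1$.

Start $R=\lceil Ne^{-2\eta K}\rceil$ particles at height 0, and let every particle reproduce at rate 1. Remove a particle of height $h$ as soon as $|h-wt|>\eta K$. Because $w>e$, the sum of $e^{h-wt}$ over the particles is a supermartingale. The expected population at any time is therefore at most $Re^{\eta K}$. So the total number $P$ of particles ever present up to time $s$ satisfies
$$\mathbb EP\le(1+s)Re^{\eta K}=o(N/K).$$

Let $V$ count the particles of height $K$ at time $s$. Uniform order statistics on $[0,s]$ satisfy $\max_j|j-ws_j|=o_p(K)$. Hence
$$\mathbb EV=(1-o(1))Rs^K/K!\ge(1-o(1))e^{-2\eta K}(1+\epsilon)^K\gg Ke^{\eta K}.$$
Given the ancestral line of one counted particle, the other descendants of each of its $K$ ancestors contribute at most $e^{\eta K}$ to $V$ in expectation, by the same supermartingale. Thus
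$$\mathbb EV^2\le(\mathbb EV)^2+(1+Ke^{\eta K})\,\mathbb EV,$$
and $V\ge1$ w.h.p.

The geometric system with the same removals is a thinning of this process. A chosen line of $K$ births survives the thinning with conditional probability at least $1-KP/N=1-o_p(1)$. By Lemma 4, $\sigma\le s$ w.h.p. Now apply (1). ∎

## 6. Proof of Theorem 2 and Corollary 3(ii)

We return to particles released at rate 1. In both models $n_j=d^{K-j}$.

### The bottleneck

The solution of $\mu_j(t)=1$ is
$$\tau_j=(j!)^{1/j}d^{\,k+3/2-j/2-(k+1)/j}.$$
Choose $J$ with $\tau_J=\tau$. We have
$$\log\frac{\tau_{j+1}}{\tau_j}=\Big(\frac{k+1}{j(j+1)}-\frac12\Big)\log d+\delta_j,\qquad0<\delta_j\le\frac1j.$$
Hence $J=\sqrt{2k}+O(1)$, uniformly in $d$. Since $\mu_{J\pm1}(\tau)\ge1=\mu_J(\tau)$,
$$(J+1)n_J\le\tau\le Jn_{J-1}.\tag{9}$$

Put $q=\lceil\sqrt J\rceil$, $\ell=J-q$ and $m=J+q$. By (9), $2\tau/n_j\le2Jd^{-(J-1-j)}$. For $j\le m$ and large $k$, multiplying these bounds gives
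$$\frac{\mu_j(2\tau)}{n_j}\le\big(2Jd^{-(J-1-(j+1)/2)}\big)^j\le\big(2J\,2^{-J/3}\big)^j.$$
Consequently,
$$\sum_{j<\ell}\frac{2\tau}{n_j}=o(1),\qquad m\sum_{j\le m}\frac{\mu_j(2\tau)}{n_j}=o(1).\tag{10}$$

Let $\sigma_m$ be the time at which height $m$ is first reached. When the maximum height is $j$, it increases at rate at least $1/n_j$. So (9) gives
$$0\le\mathbb E(\Theta-\sigma_m)\le2n_m=o(\tau/J).\tag{11}$$
Also $\tau\ge\tau_2\ge2^{k/2}$. By (1) and (11), it therefore suffices to prove the theorem for $\sigma_m$.

### The centring

Let $\mathcal E_j$ be independent standard exponentials. Define a random variable $\zeta$ as follows.

* For the tree, $\zeta=\sum_{j=\ell}^{m-1}n_j\mathcal E_j$.
* For growing layers, $\zeta$ is the time a free particle of height $\ell$ takes to produce a descendant of height $m$.

Following first children shows that the second variable is stochastically at most the first. Let $F$ be the distribution function of $\zeta$, and put
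$$G(t)=\mathbb E\,\mu_\ell\big((t-\zeta)_+\big)=\frac{t^\ell}{n_1\cdots n_{\ell-1}}\int_0^1\frac{(1-y)^{\ell-1}}{(\ell-1)!}F(ty)\,dy.$$
**Define $\tau^*$ by $G(\tau^*)=1$.**

We claim that $F(t)/t^{m-\ell}$ is nonincreasing. For the tree, this follows by scaling the integral of the exponential densities over a simplex. For growing layers, $F=F_\ell$, where
$$F_m=1,\qquad F_j(t)=1-\exp\Big(-\frac1{n_j}\int_0^tF_{j+1}\Big).\tag{12}$$
The claim then follows by induction, using $1-e^{-ay}\le a(1-e^{-y})$ for $a\ge1$. Since $F$ is also nondecreasing,
$$a^\ell\le G(at)/G(t)\le a^m\qquad(a\ge1).\tag{13}$$

Next we locate $\tau^*$. Counting free descendants at height $J$ gives, in both models,
$$F(t)\le\frac{t^{J-\ell}}{(J-\ell)!\,n_\ell\cdots n_{J-1}}.$$
Thus $G\le\mu_J$, and so $\tau^*\ge\tau$.

In the other direction, (9) and Markov's inequality show that $\sum_{j=J}^{m-1}n_j\mathcal E_j\le4\tau/J$ with probability at least $1/2$. Let $(y_0,\dots,y_{J-1})$ be uniform on the simplex $\{y_j\ge0,\ \sum y_j\le\tau\}$. Then
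$$G\big(\tau(1+4/J)\big)\ge\tfrac12\,\mathbb E\,\mu_\ell\Big(\Big(\tau-\sum_{j=\ell}^{J-1}n_j\mathcal E_j\Big)_+\Big)=\tfrac12\,\mu_J(\tau)\,\mathbb E\exp\Big(-\sum_{j=\ell}^{J-1}\frac{y_j}{n_j}\Big).$$
Since $\mathbb Ey_j=\tau/(J+1)$, Jensen's inequality and (9) bound this below by $e^{-2}/2$. By (13), $\tau^*\le\tau(1+C/J)$.

As $\ell,m\sim\sqrt{2k}$, (13) also gives
$$G\big(\tau^*(1+x/\sqrt{2k})\big)\to e^x.$$
The limit law will therefore follow once we show, uniformly for $t\le2\tau$, that
$$\mathbb P(\sigma_m>t)=\exp\big(-(1+o(1))G(t)\big)+o(1).\tag{14}$$

### Growing layers

The free process has not reached height $m$ by time $t$ with probability $\exp(-\int_0^tF_1)$. For $j<\ell$ and $t\le2\tau$, (12) gives
$$F_j(t)=\big(1-O(\tau/n_j)\big)\frac1{n_j}\int_0^tF_{j+1}.$$
By the first estimate in (10), $\int_0^tF_1=(1+o(1))G(t)$.

By (2) and the second estimate in (10), the probability that the first free particle of height $m$ is born by time $2\tau$ and is not real is $o(1)$. This proves (14).

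### Trees

Continue every walk to a leaf, whether or not its particle halts. For a leaf $u$, let $\zeta_u$ be the time of the first walk through $u$. For any other vertex $u$, let $\zeta_u$ be the first time that a walk passes through some out-neighbour $u'$ of $u$ strictly after $\zeta_{u'}$.

By induction, $u$ becomes occupied at time $\zeta_u$, provided no vertex above it on its path from the source is occupied earlier. So $\sigma_m$ is the minimum of $\zeta_u$ over the vertices of height $m$. At any fixed height the variables $\zeta_u$ are independent, by Poisson splitting.

For $u$ of height $j$, put
$$U_j(t)=n_j\,\mathbb P(\zeta_u\le t),\qquad V_j(t)=\int_0^tU_j(t-y)\,e^{-y/n_j}\,\frac{dy}{n_j}.$$
Then
$$U_1(t)=n_1(1-e^{-t/n_1}),\qquad U_{j+1}=n_{j+1}\big(1-(1-V_j/n_j)^d\big).$$
It follows that
$$V_j(1-V_j/n_{j+1})\le U_{j+1}\le V_j\le\mu_{j+1}.$$
By the second estimate in (10), replacing $U_{j+1}$ by $V_j$ at every step changes $U_m$ by a factor $1+o(1)$. By the first estimate, the same is true if we replace $U_1(t)$ by $t$ and replace $e^{-y/n_j}$ by 1 for all $j<\ell$. After these replacements, the result is exactly $G$.

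Hence $U_m=(1+o(1))G$ and $U_m/n_m=o(1)$, uniformly on $(0,2\tau]$. Therefore
$$\mathbb P(\sigma_m>t)=\big(1-U_m(t)/n_m\big)^{n_m}=\exp\big(-(1+o(1))G(t)\big).$$
This is (14), with no additive error.

It remains to treat the mean. The last display and (13) give
$$\mathbb P(\sigma_m\le t)\le2(t/\tau^*)^\ell\quad(t\le\tau^*),\qquad \mathbb P(\sigma_m>t)\le e^{-\frac12(t/\tau^*)^\ell}\quad(\tau^*\le t\le2\tau).$$
Deleting walks can only increase each $\zeta_u$. Considering disjoint time intervals thus gives $\mathbb P(\sigma_m>2\tau i)\le\mathbb P(\sigma_m>2\tau)^i$ for all integers $i\ge1$.

These bounds show that $\sqrt{2k}\,(\sigma_m/\tau^*-1)$ is uniformly integrable. Its limit is the logarithm of a standard exponential, which has mean $-\gamma_E$. By (1) and (11), Theorem 2 follows. ∎

### The Janson–Thacker conjecture

In border aggregation on the tree of depth $k+2$, the leaves are initially sticky. A walk from the root stops at the first vertex with a sticky out-neighbour, and that vertex becomes sticky. The process ends when the root is sticky.

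Call a vertex occupied if it has a sticky out-neighbour. The occupied vertices then evolve exactly as in our DLA, with depth $k+1$ playing the role of the sink. Once the root is occupied, one more particle makes it sticky. Thus $\xi_{k+2}=t_f+1$.

For fixed $d$, Stirling's formula and $J=\sqrt{2k}+O(1)$ give
$$\tau=\frac{\sqrt{2k}}e\,d^{\,k+3/2-\sqrt{2k}}\exp\Big(\frac{\log k}{4\sqrt{2k}}+O(k^{-1/2})\Big).$$
For $d=2$ this equals $m_{k+2}(1+O(k^{-1/2}))$. Theorem 2 gives $\mathbb Et_f=\tau(1+O(k^{-1/2}))$, and Corollary 3(ii) follows. ∎
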